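\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\RL}{\mathcal R_{\mathrm L}}
\newcommand{\RU}{\mathcal R_{\mathrm U}}
\newcommand{\rL}{r_{\mathrm L}}
\newcommand{\rU}{r_{\mathrm U}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\epsilon}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the minimax rates for non-parametric label shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
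We give a short, self-contained derivation of the minimax rates of
non-parametric classification under label shift, first studied by Maity, Sun
and Banerjee. One local polynomial classifier yields the upper bounds, with or
without target labels. One testing inequality, applied to four explicit
families, yields the lower bounds. We recover the supervised rate as they state
it, and their unsupervised rate whenever the source class probabilities stay
bounded away from zero. Under growing class imbalance their unsupervised lower
bound turns out to be false, and the same proof gives the correct rate.
\end{abstract}

\section{Introduction}

A classifier is often trained on one population and used on another in which
the classes look the same but occur with different frequencies. This is the
label shift problem \citep{saerens2002,lipton2018}. The learner sees $n_P$
labeled points from a source distribution $P$ and $n_Q$ points, labeled or not,
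from a target distribution $Q$.

\citet{maity2022} studied the minimax excess risk of this problem for
$\beta$-H\"older class densities on $[0,1]^d$ and margin exponent $\alpha$. Let
$\eps_P$ be a lower bound on the source class probabilities, and put
$m=\eps_Pn_P$ and $\gamma=\beta/(2\beta+d)$. Their main result gives the rates
\begin{equation}\label{eq:msb}
\big((m+n_Q)^{-\gamma}+n_Q^{-1/2}\big)^{1+\alpha}
\qquad\text{and}\qquad
\big(m^{-\gamma}+n_Q^{-1/2}\big)^{1+\alpha}
\end{equation}
with and without target labels respectively, with constants free of $n_P$,
$n_Q$ and $\eps_P$.

In this paper we obtain the rates by a much shorter route. For the upper bounds
we condition on the source labels and use a single moment bound, in place of a
chain of exponential inequalities with restricted ranges. The class proportion
is found by matching a fixed histogram, so no kernel embedding theory is needed.
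For the lower bounds we use explicit powers such as $t_+^\beta$, for which the
margin condition takes a line or two to check. No packing argument is needed,
and no divergence has to be tuned below a threshold. The only probabilistic
tools we quote are the inequalities of Bernstein, Chernoff and
Bretagnolle--Huber.

Two of the original statements cannot be proved as written. First, the second
rate in \eqref{eq:msb} is always an upper bound, but it is not a lower bound
uniformly in $\eps_P$. We find the exact rate, and so prove the stated lower
bound in the whole range where it is true (Corollary~\ref{cor:compare}).
Second, the kernel classifier proposed there can miss the rate because of
boundary bias (Remark~\ref{rem:kernel}), so we attain the rate with a different
plug-in rule. We also spell out the conditions on the class constants that the
lower bounds use (Definition~\ref{def:rich}).

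We borrow from two lines of work. The first is non-parametric classification.
Local polynomial plug-in rules, the compactness argument for their design
matrices, and hypercubes of bumps placed where the regression function equals
$\frac12$ all come from \citet{audibert2007}. Our testing argument is that of
\citet{assouad1983}. The split into a non-parametric and a parametric part is
due to \citet{maity2022}, and our families I--III are modeled on their
constructions. The second line concerns learning from unlabeled data. Matching
moments to estimate class proportions is standard \citep{iyer2014,lipton2018}.
Recovering the regression function from one class and an unlabeled sample is
the basic idea of positive-unlabeled learning \citep{elkan2008,kwon2019}. For
local polynomial estimation of density ratios see \citet{holzmann2026}.
\citet{chatterji2022} show, for Lipschitz densities on an interval and no target
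sample, that the minority class determines the rate. Related shift models are
analyzed by \citet{wen2023}, \citet{reeve2024} and \citet{lang2025}. We are not
aware of an earlier simplification or correction of \eqref{eq:msb}.

Section~\ref{sec:setup} fixes the model. Sections~\ref{sec:sup} and
\ref{sec:unsup} state the supervised and unsupervised results.
Section~\ref{sec:lower} proves the lower bounds, Section~\ref{sec:disc}
concludes, and Appendix~\ref{sec:upper} proves the upper bounds.

\section{Setup}\label{sec:setup}

\subsection{Notations and definitions}

We write $\lambda$ for Lebesgue measure, $B(x,r)$ for a closed Euclidean ball,
$\wedge$ and $\vee$ for minimum and maximum, and $G\varphi=\int\varphi\,dG$.
Vectors carry the Euclidean norm $|\cdot|$ and matrices the operator norm. The
constants in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on the class
parameters below, but never on $n_P,n_Q\ge1$, on $\eps_P\in(0,\frac12]$ or on
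the distributions. The integer $k=\lceil\beta\rceil-1$ is the largest one
strictly below $\beta$; this is the meaning of $\lfloor\beta\rfloor$ in
\citet{audibert2007}.

\subsection{Label shift in nonparametric classification}

Let $P$ and $Q$ be laws of $(X,Y)\in[0,1]^d\times\{0,1\}$ under which
$X\mid Y=y$ has the same law $G_y$, with density $g_y$. Put $\pi_P=P(Y=1)$,
$\pi=\pi_1=Q(Y=1)$ and $\pi_0=1-\pi$. Here $0<\pi<1$, so that the class
conditionals of $Q$ are defined. Both $G_y$ are then carried by the support
$\Omega$ of $Q_X$. On $\Omega$, define
\[
q=\pi_0g_0+\pi_1g_1,\qquad \eta=\pi_1g_1/q,\qquad
\Delta=\pi_1g_1-\pi_0g_0=(2\eta-1)q .
\]
The Bayes rule is $f^*=\ind\{\eta>\frac12\}$, and a classifier $f$ has excess
risk
\begin{equation}\label{eq:risk}
\cE_Q(f)=Q(f(X)\ne Y)-Q(f^*(X)\ne Y)=\int_\Omega|\Delta|\,\ind\{f\ne f^*\}\,d\lambda .
\end{equation}

\begin{definition}[distribution classes]\label{def:class}
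Fix $\alpha\ge0$ and $\beta>0$ with $\alpha\beta\le1$, and positive constants
$\mu_\pm,c_\mu,r_\mu,L,r_0,c_\alpha,C_\alpha$. The class $\cP$ consists of the
pairs $(P,Q)$ as above with $\eps_P\le\pi_P\le1-\eps_P$ that satisfy:
\begin{enumerate}
\item (strong density) $\mu_-<q<\mu_+$ on $\Omega$, and
$\lambda(\Omega\cap B(x,r))\ge c_\mu\lambda(B(x,r))$ for $x\in\Omega$ and
$0<r\le r_\mu$;
\item (smoothness) each $g_y$ is $k$ times continuously differentiable on
$\Omega$, and its Taylor polynomial $g_{y,x}$ of degree $k$ at $x\in\Omega$
obeys $|g_y(z)-g_{y,x}(z)|\le L|z-x|^\beta$ for $z\in\Omega\cap B(x,r_0)$;
\item (margin) $Q_X(0<|\eta-\frac12|\le t)\le C_\alpha t^\alpha$ for
$0<t<c_\alpha$.
\end{enumerate}
Given $D_0\in(0,1)$, the class $\cP'$ consists of the pairs in $\cP$ with
$\|g_1-g_0\|_{L^2}\ge D_0$.
\end{definition}

These are the classes of \citet{maity2022}. Let $\RL$ be the minimax expected
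excess risk over $\cP$ when the target sample is labeled. Let $\RU$ be that over
$\cP'$ when it is unlabeled.

Our upper bounds hold for all values of the constants. A lower bound needs the
class to be large enough. For instance, if $\beta\le1$ and $r_0\ge\sqrt d$, then
$g_1-g_0$ has mean zero and oscillation at most $2Ld^{\beta/2}$, so $\cP'$ is
empty for small $L$. If $c_\alpha>\frac12$, then
$\|g_1-g_0\|_{L^1}\le4\|\Delta\|_{L^1}\le4C_\alpha$. As the densities are bounded
(Lemma~\ref{lem:poly}), $\cP'$ is then empty for small $C_\alpha$.

\begin{definition}[non-degenerate constants]\label{def:rich}
The constants are \emph{non-degenerate} if $\mu_-<1<\mu_+$, the set
$\Omega=[0,1]^d$ satisfies the volume condition in item 1, and
\[
L\ge K_*D_0,\qquad C_\alpha\ge K_*D_0^{-\alpha},
\]
where $K_*=K_*(d,\alpha,\beta)$ is determined in Section~\ref{sec:lower}. For
$\cP$, which does not involve $D_0$, we ask that this hold for some
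$D_0\in(0,1)$.
\end{definition}

The first two requirements say that the uniform law is an admissible $Q_X$,
which the original constructions also need.

\section{Supervised label shift}\label{sec:sup}

We begin with the lower bound. Put $\rL(m)=(m+n_Q)^{-\gamma}+n_Q^{-1/2}$.

\begin{theorem}[supervised lower bound]\label{th:Llow}
For non-degenerate constants, $\RL\gtrsim\rL(m)^{1+\alpha}$.
\end{theorem}

The matching classifier is a local polynomial plug-in rule. Let
$U(z)=(z^\nu)_{|\nu|\le k}$ be the vector of monomials, and let $\e$ be the
coordinate vector of the monomial $1$. Put $\rho=r_0\wedge r_\mu\wedge1$. For a
point $x$ and a number $N\ge1$ chosen below, define
\[
h=\rho N^{-1/(2\beta+d)},\qquad
\Phi(z)=h^{-d}\,U\Big(\frac{z-x}h\Big)U\Big(\frac{z-x}h\Big)^{\!\top}\ind\{|z-x|\le h\},
\qquad M_y=\pi_yG_y\Phi .
\]
Given estimates $\hat M_0$ and $\hat M_1$ of these two matrices, set
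\begin{equation}\label{eq:rule}
\hat\eta(x)=\e^\top(\hat M_0+\hat M_1)^{-1}\hat M_1\e,\qquad
\hat f(x)=\ind\{\hat\eta(x)\ge\tfrac12\},
\end{equation}
with $\hat\eta(x)=0$ if the sum is singular.

Let $n_y$ be the number of source points with label $y$, let $\hat G_y$ be their
empirical law, and put $\hat m=n_0\wedge n_1$. Let $\hat\pi_y$ be the frequency
of label $y$ in the target sample. We take $N=\hat m\vee n_Q$ and use whichever
sample is more informative:
\begin{align}
\hat M_y&=\hat\pi_y\hat G_y\Phi &&\text{if }\hat m>n_Q,\label{eq:source}\\
\hat M_y&=\frac1{n_Q}\sum_{i=1}^{n_Q}\Phi(X_i^Q)\ind\{Y_i^Q=y\}
&&\text{if }\hat m\le n_Q.\label{eq:target}
\end{align}

\begin{theorem}[supervised upper bound]\label{th:Lup}
This classifier satisfies $\sup_{\cP}\Ex\,\cE_Q(\hat f)\lesssim\rL(m)^{1+\alpha}$.
\end{theorem}

The two theorems give the first rate in \eqref{eq:msb}, uniformly in $\eps_P$.

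\begin{remark}\label{rem:kernel}
\citet{maity2022} state their upper bound for a rule built from kernel density
estimates $\hat g_y$, with bandwidth $h_y$ equal to the class size raised to the
power $-1/(2\beta+d)$. That rule can fail near the boundary of $\Omega$. Take
$d=\alpha=\beta=1$, $g_0=g_1=1$, $\pi=0.52$, $\pi_P=\eps_P=1/28$, $n_P=n^3$,
$n_Q=n^2$ and the kernel $\frac12\ind_{[-1,1]}$. The margin condition holds with
$C_\alpha=50$. In probability, $h_0\asymp1/n$ and $h_1/h_0\to3$. At each
$x\in[h_0,2h_0]$ we have $\hat g_0(x)=1+o_P(1)$ and
$\hat g_1(x)\le\frac56+o_P(1)$. Since $0.52\cdot\frac56<0.48$, the rule predicts
$0$ there with probability tending to one, whereas $f^*=1$. Its risk is thus at
least of order $n^{-1}$, while the minimax rate is $n^{-2}$.
\end{remark}

\section{Unsupervised label shift}\label{sec:unsup}

Without target labels the rate is governed by
\[
\rU(m)=(m+n_P\wedge n_Q)^{-\gamma}+m^{-1/2}+n_Q^{-1/2}.
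\]

\begin{theorem}[unsupervised lower bound]\label{th:Ulow}
For non-degenerate constants, $\RU\gtrsim(\rU(m)\wedge1)^{1+\alpha}$.
\end{theorem}

To attain this rate we first estimate $\pi$. Partition $[0,1]^d$ into congruent
cubes of a small constant side, fixed in Lemma~\ref{lem:prior}. Let $H(G)$ be the
vector of masses that a law $G$ gives to these cubes, and let $\hat Q_X$ be the
empirical law of the target sample. Define $\hat\pi_1=1-\hat\pi_0$ as the
smallest minimizer over $t\in[0,1]$ of
\begin{equation}\label{eq:match}
\big\|H(\hat Q_X)-tH(\hat G_1)-(1-t)H(\hat G_0)\big\|_1 .
\end{equation}
We again use the rule \eqref{eq:rule}, now with $N=\hat m\vee(n_P\wedge n_Q)$. If
$\hat m>n_Q$, we keep \eqref{eq:source}. If $1\le\hat m\le n_Q$, we let $y$ be a
most frequent source label and obtain the other class by subtraction:
\begin{equation}\label{eq:subtract}
\hat M_y=\hat\pi_y\hat G_y\Phi,\qquad \hat M_{1-y}=\hat Q_X\Phi-\hat M_y .
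\end{equation}
If $\hat m=0$, we put $\hat f=0$.

\begin{theorem}[unsupervised upper bound]\label{th:Uup}
This classifier satisfies
$\sup_{\cP'}\Ex\,\cE_Q(\hat f)\lesssim(\rU(m)\wedge1)^{1+\alpha}$.
\end{theorem}

We can now compare with the second rate in \eqref{eq:msb}. Write
$r^\circ=m^{-\gamma}+n_Q^{-1/2}$.

\begin{corollary}\label{cor:compare}
\leavevmode
\begin{enumerate}
\item The bound $\RU\lesssim(r^\circ)^{1+\alpha}$ always holds.
\item Suppose the constants are non-degenerate, and either
$n_P\wedge n_Q\le bm$ or $1\le m\le b$. Then $\RU\asymp(r^\circ)^{1+\alpha}$,
with constants that also depend on $b$. This covers every fixed $\eps_P$, with
$b=1/\eps_P$.
\item If $m\to\infty$ and $(n_P\wedge n_Q)/m\to\infty$, then
$\RU=o\big((r^\circ)^{1+\alpha}\big)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\gamma<\frac12$, we have $\rU(m)\wedge1\le2r^\circ$. In the second case
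$r^\circ\lesssim\rU(m)\lesssim1$. In the third case each term of $\rU(m)$ is
$o(m^{-\gamma})$. Apply Theorems~\ref{th:Ulow} and \ref{th:Uup}.
\end{proof}

\begin{remark}
For a concrete counterexample to the uniform lower bound, take $n_P=n_Q=n$ and
$\eps_P=n^{-1/2}$. Then $\rU(m)\asymp n^{-\gamma}+n^{-1/4}$, which is smaller
than $r^\circ\asymp n^{-\gamma/2}$ by a power of $n$. In Section~6.1 of
\citet{maity2022}, the perturbations carry a factor $\sqrt{\eps_P}$. It is used
in the divergence bound but omitted from the separation of the hypotheses.
\end{remark}

\section{Proof of Theorems \ref{th:Llow} and \ref{th:Ulow}}\label{sec:lower}

All hypotheses have $\Omega=[0,1]^d$ and $\pi_P=1-\eps_P$. The letter $K$ denotes
constants depending only on $(d,\alpha,\beta)$. We write $[f]_\beta$ for the
largest $(\beta-k)$-H\"older constant of the partial derivatives of $f$ of order
$k$. By Taylor's formula, the smoothness condition holds once
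$L\ge K[g_y]_\beta$. We use two elementary facts. For $b\ge\beta$, the function
$t_+^b$ has finite $C^\beta$ norm on bounded intervals. Composition with a fixed
smooth map, on either side, preserves bounds on $C^\beta$ norms over bounded
sets.

Put $a=\frac34D_0$ and $v_0=\frac1{100}\min\{D_0,1-\mu_-,\mu_+-1\}$. The classes
are separated by the function
\[
u(x)=a\tanh F(s),\qquad s=8x_1-4\in[-4,4],
\]
where $F$ will be odd and non-decreasing, with $F(2)\ge2$ and $C^\beta$ norm at
most $K$. Thus
\[
\textstyle\int u=0,\qquad |u|\le\frac34,\qquad [u]_\beta\le Ka,\qquad
\|u\|_{L^2}\ge a\tanh(2)/\sqrt2\ge0.68\,a .
\]
On the range of $F$, the derivative of $\tanh$ is at least $1/K$.

We perturb the model by $v=v_\sigma$, $\sigma\in\{\pm1\}^J$, in one of four ways.
In families I and II, $v$ is a function with mean zero. In families III and IV it
is a constant. The columns $q$ and $\Delta$ are computed from the three columns
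before them.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccc|cc|cc}
\toprule
 & g_1 & g_0 & \pi & q & \Delta & N & \text{bounds}\\
\midrule
\text{I} & 1+u & 1-u-2v & \frac12 & 1-v & u+v & m+n_Q & \RL,\ \RU\\
\text{II} & 1+u+v & 1-u-v & \frac12 & 1 & u+v & n_P & \RU\\
\text{III} & 1+u & 1-u & \frac{1+v}2 & 1+uv & u+v & n_Q & \RL,\ \RU\\
\text{IV} & 1+u & 1-\frac u{1-2v} & \frac1{2-2v} & 1 & \frac{u+v}{1-v} & m\vee1 & \RU\\
\bottomrule
\end{array}
\]
Call $\sigma$ and $\sigma'$ \emph{neighbors} if they differ in one coordinate.

\begin{lemma}\label{lem:test}
Fix a row of the table. Suppose that for all $\sigma$:
\begin{enumerate}
\item[(a)] $|v_\sigma|\le v_0$ and $[v_\sigma]_\beta\le Ka$;
\item[(b)] $\lambda(0<|u+v_\sigma|\le t)\le K(t/a)^\alpha$ for all $t>0$;
\item[(c)] $N\|v_\sigma-v_{\sigma'}\|_{L^2}^2\lesssim1$ for all neighbors
$\sigma'$ of $\sigma$;
\item[(d)] $\sigma_j(u+v_\sigma)\ge\tau>0$ on $A_j$, where $A_1,\dots,A_J$ are
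fixed disjoint sets.
\end{enumerate}
Then the minimax risks listed in that row are $\gtrsim\tau\sum_j\lambda(A_j)$.
\end{lemma}

\begin{proof}
\emph{The hypotheses lie in $\cP'$.} The $g_y$ integrate to one, are at least
$\frac15$, and have $[g_y]_\beta\le Ka$. Also $\frac14\le\pi\le\frac34$,
$|q-1|\le v_0$, and
\[
\|g_1-g_0\|_{L^2}\ge2\|u\|_{L^2}-2v_0\ge D_0 .
\]
The function $\eta-\frac12=\Delta/(2q)$ equals $u+v$ times a factor that is at
least $\frac18$. So (b) gives the margin condition with constant $2K(8/a)^\alpha$.
The bounds $L$ and $C_\alpha$ are therefore respected once $K_*$ is large enough.

\emph{Neighbors are hard to distinguish.} Between neighbors, each of $g_0$, $g_1$
and $\pi$ changes by $O(\|v_\sigma-v_{\sigma'}\|_{L^2})$ in $L^2$. These
quantities and $1-\pi$ are bounded below, and $\KL(p,p')\le\int(p-p')^2/p'$.
Hence each of the three divergences in
\[
\KL(\Pi_\sigma,\Pi_{\sigma'})
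=(n_P-m)\KL(g_1,g_1')+m\,\KL(g_0,g_0')+n_Q\KL(\tilde Q,\tilde Q')
\]
is $O(\|v_\sigma-v_{\sigma'}\|_{L^2}^2)$. Here $\Pi_\sigma$ is the law of the
data, and $\tilde Q$ is $Q$ or $Q_X$ according as the target sample is labeled or
not. The first term vanishes when $g_1$ is fixed, the second when $g_0$ is fixed,
and the third when $q$ is fixed and the sample is unlabeled. The coefficients of
the remaining terms add up to at most $N$. By (c), the divergence is at most a
constant $B$.

\emph{Testing.} The Bretagnolle--Huber inequality
\citep[Lemma~2.6]{tsybakov2009} states that
$\Pi(E)+\Pi'(E^c)\ge\frac12\exp(-\KL(\Pi,\Pi'))$ for every event $E$. For
$x\in A_j$, flipping $\sigma_j$ flips $f^*(x)$. Pair each $\sigma$ with this
neighbor. Then for any classifier, the average over $\sigma$ of
$\Pi_\sigma(\hat f(x)\ne f^*(x))$ is at least $\frac14\exp(-B)$. Since
$|\Delta|\ge\tau/2$ on $A_j$, integrating over $x$ in \eqref{eq:risk} proves the
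claim.
\end{proof}

\subsection{Difficulty of the non-parametric part}\label{sec:np}

For families I and II, take $F(s)=2\sign(s)(|s|-1)_+^\beta$. Then $u$ vanishes on
the slab $S_0=\{|s|\le1\}$, which has width $\frac14$. Let
$l=\lceil l_0N^{1/(2\beta+d)}\rceil$ and $h=1/(16l)$, where the constant
$l_0\ge1$ is large enough that $h^\beta\le v_0$. The slab contains at least $l^d$
cubes of side $4h$ with disjoint interiors. Choose
$J=\lceil l^{d-\alpha\beta}\rceil\le l^d$ of them, with centers
$z_1,\dots,z_J$. As $\alpha\beta\le d$, we have
$h^{\alpha\beta}/K\le Jh^d\le Kh^{\alpha\beta}$. With $\iota=(1,0,\dots,0)$,
define
\[
\phi(z)=(1-|z-\iota|^2)_+^\beta-(1-|z+\iota|^2)_+^\beta,\qquad
v_\sigma(x)=ah^\beta\sum_{j=1}^J\sigma_j\,\phi\Big(\frac{x-z_j}h\Big).
\]
The function $\phi$ has mean zero and vanishes outside $(-2,2)^d$.

Condition (a) holds because $h^\beta\phi(\cdot/h)$ has the same seminorm as
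$\phi$, and at most two summands are involved at any two points. For (b), the
explicit formulas and $\alpha\le1/\beta$ give
\[
\lambda(0<|\phi|\le t)+\lambda(0<|u|\le at)\le K(t\wedge1)^{1/\beta}\le Kt^\alpha
\qquad(t>0).
\]
Since $u$ and $v_\sigma$ are never both non-zero,
\[
\lambda(0<|u+v_\sigma|\le t)\le K(t/a)^\alpha+Jh^d\cdot K\big(t/(ah^\beta)\big)^\alpha
\le K(t/a)^\alpha .
\]
Condition (c) holds because $Nh^{2\beta+d}\le1$. Condition (d) holds with
$A_j=B(z_j+h\iota,h/2)$ and $\tau=a(3h/4)^\beta$. Lemma~\ref{lem:test} now gives
the lower bound
\begin{equation}\label{eq:np}
\tau Jh^d\asymp h^{\beta(1+\alpha)}\asymp N^{-\gamma(1+\alpha)} .
\end{equation}

\subsection{Difficulty of the parametric part}

For families III and IV, take $J=1$ and $\delta=v_0N^{-1/2}$. If $\alpha=0$, keep
the preceding $F$ and set $v_\sigma=\sigma\delta$. Conditions (a)--(d) are then
immediate, with $A_1=S_0$ and $\tau=\delta$.

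If $\alpha>0$, the margin condition must hold at two different thresholds. We
therefore give $F$ a singular point at each of them. With $w=\delta^\alpha/2$, put
\[
\psi(s)=\sign(s)|s|^{1/\alpha},\qquad F(s)=\psi(s-w)+\psi(s+w),\qquad
v_\sigma=\sigma a\tanh F(w).
\]
This $F$ is admissible because $1/\alpha\ge\beta$ and $w\le1$. Since
$F(w)=\delta$, we have $|v_\sigma|\le\delta$, which gives (a) and (c). Next,
\[
u+v_\sigma=a\big(\tanh F(s)-\tanh F(-\sigma w)\big).
\]
Both summands of $F$ are increasing, and one of them is $\psi(s+\sigma w)$. Hence
$u+v_\sigma$ has the sign of $s+\sigma w$, and
\[
|u+v_\sigma|\ge a\,|s+\sigma w|^{1/\alpha}/K .
\]
This inequality gives (b). It also gives (d), with $A_1=\{|s|\le w/2\}$ and
$\tau=a(w/2)^{1/\alpha}/K\asymp\delta$. So for every $\alpha\ge0$,
Lemma~\ref{lem:test} yields the lower bound
\begin{equation}\label{eq:par}
\delta^{1+\alpha}\asymp N^{-(1+\alpha)/2}.
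\end{equation}

It remains to collect the bounds \eqref{eq:np} and \eqref{eq:par}. Families I and
III prove Theorem~\ref{th:Llow}. For Theorem~\ref{th:Ulow}, families I and II
give the first term of $\rU(m)$, because $(m+n_Q)\wedge n_P\le m+n_P\wedge n_Q$.
Family IV gives the second term, capped at $1$, and family III gives the third.
\qed

\section{Summary and discussion}\label{sec:disc}

For non-degenerate constants, and uniformly in $n_P$, $n_Q$ and $\eps_P$, we have
shown that
\[
\RL\asymp\rL(m)^{1+\alpha},\qquad \RU\asymp(\rU(m)\wedge1)^{1+\alpha}.
\]
The four families describe the four obstacles a learner faces: the shape of the
rare source class, the shapes of both classes inside a known mixture, the target
class proportion, and the share of a known mixture that belongs to the common
class. Only the last of these has to be resolved by the rare class alone, and it
is a one-dimensional problem. This is why unlabeled target data can improve the
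rate under strong imbalance. Our classifiers do not use $\eps_P$ or $\alpha$.
They do use $\beta$ and other class constants, and we have not addressed
adaptation to these.

\appendix

\section{Proof of Theorems \ref{th:Lup} and \ref{th:Uup}}\label{sec:upper}

\subsection{Required lemmas}

The three lemmas are deterministic. The first extracts what we need from the
regularity of $\Omega$.

\begin{lemma}\label{lem:poly}
Uniformly in $x\in\Omega$ and $h\le\rho$, the matrix $M=M_0+M_1$ has smallest
eigenvalue at least a constant $\kappa>0$, and the Taylor coefficients of $g_0$
and $g_1$ at $x$ are bounded. In particular $g_y\lesssim1$, and
$|g_y(z)-g_y(x)|\lesssim|z-x|^{\beta\wedge1}$ for $z\in\Omega\cap B(x,\rho)$.
\end{lemma}

\begin{proof}
Let $c=c_\mu\lambda(B(0,1))$. We claim that
\begin{equation}\label{eq:fat}
\int_S|\theta^\top U|\,d\lambda\gtrsim|\theta|
\qquad\text{for all $\theta$ and all $S\subset B(0,1)$ with $\lambda(S)\ge c$.}
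\end{equation}
Otherwise there are such sets $S_i$ and unit vectors $\theta_i\to\theta$ along
which the integrals tend to zero. Then $\int_{S_i}|\theta^\top U|\to0$ as well. A
non-zero polynomial vanishes only on a null set, so
$\lambda(B(0,1)\cap\{|\theta^\top U|<t\})\le c/2$ for some $t>0$. Hence
$\int_{S_i}|\theta^\top U|\ge tc/2$, a contradiction.

Apply \eqref{eq:fat} to $S=\{z\in B(0,1):x+hz\in\Omega\}$. By Cauchy--Schwarz,
$\theta^\top M\theta\ge\mu_-\int_S(\theta^\top U)^2\gtrsim|\theta|^2$. Now take
$h=\rho$. Since $g_y$ is a probability density,
\[
\int_S|g_{y,x}(x+\rho z)|\,dz\le\rho^{-d}+L\rho^\beta\lambda(B(0,1)),
\]
so \eqref{eq:fat} bounds the coefficients of $g_{y,x}$.
\end{proof}

\begin{lemma}\label{lem:plug}
For $x\in\Omega$, $h\le\rho$ and any matrices $\hat M_0,\hat M_1$,
\[
|\hat\eta(x)-\eta(x)|\wedge1\lesssim h^\beta+Z,\qquad
Z=\|\hat M_0-M_0\|+\|\hat M_1-M_1\| .
\]
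\end{lemma}

\begin{proof}
Let $p_1(z)$ and $p(z)$ be the Taylor polynomials of degree $k$ of
$\pi_1g_1(x+z)$ and $q(x+z)$ at $z=0$. Their coefficients are bounded, and
$p(0)\ge\mu_-$. So the Taylor polynomial $T$ of degree $k$ of $p_1/p$ at $0$ has
bounded coefficients too, and $T(0)=\eta(x)$. The polynomial $p_1-Tp$ has no
terms of degree at most $k$, and $k+1\ge\beta$. Therefore
\[
|\pi_1g_1(x+z)-T(z)q(x+z)|\lesssim h^\beta\qquad(|z|\le h,\ x+z\in\Omega).
\]
Write $T(z)=\theta^\top U(z/h)$, so that $|\theta|\lesssim1$ and
$\e^\top\theta=\eta(x)$. Integrating the difference above against $h^{-d}U(z/h)$
gives $|M_1\e-M\theta|\lesssim h^\beta$.

If $Z>\kappa/2$, there is nothing to prove. Otherwise
$\hat M=\hat M_0+\hat M_1$ is invertible with $\|\hat M^{-1}\|\le2/\kappa$, and
\[
|\hat\eta(x)-\eta(x)|=|\e^\top\hat M^{-1}(\hat M_1\e-\hat M\theta)|
\le\tfrac2\kappa\big(|M_1\e-M\theta|+(1+|\theta|)Z\big).\qedhere
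\]
\end{proof}

\begin{lemma}\label{lem:prior}
If the side $\ell$ of the cubes is a small enough constant, then on $\cP'$ the
minimizer of \eqref{eq:match} satisfies $|\hat\pi_1-\pi_1|\lesssim W$, where
\[
W=\|H(\hat Q_X)-H(Q_X)\|_1+\sum_{y=0,1}\|H(\hat G_y)-H(G_y)\|_1 .
\]
\end{lemma}

\begin{proof}
Let $g=g_1-g_0$ and $V=\|H(G_1)-H(G_0)\|_1$. On each cube that meets $\Omega$, let
$\bar g$ be the constant value of $g$ at one chosen point of the intersection. By
Lemma~\ref{lem:poly} and $\int|g|\le2$, for $\ell\sqrt d\le\rho$ we have
\[
D_0^2\le\int_\Omega\bar g\,g+\int_\Omega(g-\bar g)g\lesssim V+\ell^{\beta\wedge1}.
\]
So $V\gtrsim1$ for a small constant $\ell$. The population version of
\eqref{eq:match} equals $|t-\pi_1|V$, and it differs from \eqref{eq:match} by at
most $W$ for every $t\in[0,1]$. Hence $|\hat\pi_1-\pi_1|V\le2W$.
\end{proof}

\subsection{Upper bounds}

We prove both theorems together, writing $r$ for $\rL$ or $\rU$. Put
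$p=2+\alpha$ and $\|\xi\|_p=(\Ex|\xi|^p)^{1/p}$. Integrating the tail in
Bernstein's inequality \citep[Chapter~2]{boucheron2013} shows that the average
$\bar\xi$ of $n$ independent copies of a bounded variable $\xi$ satisfies
\begin{equation}\label{eq:bern}
\|\bar\xi-\Ex\xi\|_p\le C_p\big(\sqrt{\Ex\xi^2/n}+\|\xi\|_\infty/n\big).
\end{equation}
In the first two steps we condition on the source labels, so that $\hat G_y$ is
the empirical law of $n_y$ independent draws from $G_y$. In the unsupervised case
we assume $\hat m\ge1$, since $\rU(0)=\infty$.

\medskip
\noindent\emph{Step 1: pointwise error.}
By \eqref{eq:bern}, $\|\hat\pi_1-\pi_1\|_p\lesssim n_Q^{-1/2}$ in the supervised
case. By \eqref{eq:bern} and Lemma~\ref{lem:prior}, it is
$\lesssim\hat m^{-1/2}+n_Q^{-1/2}$ in the unsupervised case.

Fix $x\in\Omega$. The entries of $\Phi$ are bounded by $h^{-d}$. Under $G_0$,
$G_1$ or $Q_X$, whose densities are bounded, they have mean $O(1)$ and second
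moment $O(h^{-d})$. Every empirical average of $\Phi$ in \eqref{eq:source},
\eqref{eq:target} and \eqref{eq:subtract} has at least $N/2$ terms. For
\eqref{eq:subtract}, this is because the more frequent class has at least $n_P/2$
points. As $Nh^d\asymp N^{2\gamma}\ge1$, the bound \eqref{eq:bern} shows that each
of these averages has $L^p$ error $O(N^{-\gamma})$. Now use
\[
\hat\pi_y\hat G_y\Phi-M_y=\hat\pi_y(\hat G_y-G_y)\Phi+(\hat\pi_y-\pi_y)G_y\Phi
\qquad\text{and}\qquad Q_X\Phi=M_0+M_1 .
\]
In all three cases we get
$\|Z\|_p\lesssim N^{-\gamma}+\|\hat\pi_1-\pi_1\|_p\lesssim r(\hat m)$. Also
$h^\beta\lesssim N^{-\gamma}$. By Lemma~\ref{lem:plug}, there is
$t\asymp r(\hat m)$ such that
\[
\big\|\,|\hat\eta(x)-\eta(x)|\wedge1\,\big\|_p\le t\qquad\text{for all }x\in\Omega .
\]

\noindent\emph{Step 2: excess risk.}
Let $\zeta=|\eta-\frac12|$. An error at $x$ forces
$\zeta(x)\le|\hat\eta(x)-\eta(x)|\wedge1$. By Markov's inequality, its probability
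is at most $1\wedge(t/\zeta(x))^p$. The margin condition extends to all thresholds
if $C_\alpha$ is replaced by $C_\alpha\vee c_\alpha^{-\alpha}$. So \eqref{eq:risk}
gives
\begin{align*}
\Ex\big[\cE_Q(\hat f)\mid\text{source labels}\big]
&\le2t\int_{\{\zeta>0\}}1\wedge(t/\zeta)^{1+\alpha}\,dQ_X
\le2t\int_0^1Q_X\big(0<\zeta\le ts^{-1/(1+\alpha)}\big)\,ds\\
&\lesssim t^{1+\alpha}\int_0^1s^{-\alpha/(1+\alpha)}\,ds
\lesssim r(\hat m)^{1+\alpha}.
\end{align*}

\noindent\emph{Step 3: averaging over the labels.}
In the supervised case with $m\le n_Q$, we have
$\rL(\hat m)\le\rL(0)\le2\rL(m)$, and the proof is complete. In every other case
$m^{-1/2}\le r(m)$. Each $n_y$ is binomial with mean at least $m$, so Chernoff's
bound $\Pr(n_y<\frac12\Ex n_y)\le\exp(-\Ex n_y/8)$ gives
\[
\Pr(\hat m<m/2)\le2\exp(-m/8)\lesssim m^{-(1+\alpha)/2}\le r(m)^{1+\alpha}.
\]
Outside this event, $r(\hat m)\le2r(m)$. Since the excess risk never exceeds $1$,
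we conclude that $\Ex\,\cE_Q(\hat f)\lesssim(r(m)\wedge1)^{1+\alpha}$. \qed

\end{document}
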